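\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ia}{\mathsf a}
\newcommand{\ib}{\mathsf b}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}

\title[Sharp boundary integrability in nonsmooth domains]{Sharp boundary integrability for fractional $p$-Laplace equations in nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R09, 35B65, 35J60}
\keywords{fractional $p$-Laplacian, Reifenberg flat, Lipschitz domain, measure data}

\begin{abstract}
We study $L^\gamma$ estimates for $u/d^s$, where $u$ solves a nonhomogeneous fractional $p$-Laplace equation and $d$ is the distance to the complement of the domain. Byun, Kim and Song proved such estimates in sufficiently flat Reifenberg domains. We show that flatness is needed only from outside, that a flatness constant of order $1/\gamma$ is enough, and that this order is optimal. We also show that the estimate holds in all Lipschitz domains if and only if $\gamma\le p+\max\{1/s,p/(n-1)\}$. The results cover every $p>1$ and data down to measures, and they include Calder\'on--Zygmund estimates up to the boundary with the critical scaling.
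\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $n\ge2$, $s\in(0,1)$ and $p\in(1,\infty)$. We study the problem
\begin{equation}\label{eq}
\left\{\begin{alignedat}{2}
(-\Delta_p)^su&=\mu&&\qquad\text{in }\Omega\cap B_2,\\
u&=0&&\qquad\text{in }B_2\setminus\Omega,
\end{alignedat}\right.
\end{equation}
where $\Omega\subsetneq\R^n$ is open, $\mu$ is a function or a measure, and
\[
(-\Delta_p)^su(x)=\pv\int_{\R^n}J(u(x)-u(y))K(x-y)\,dy,\qquad J(t)=|t|^{p-2}t,\quad K(z)=|z|^{-n-sp}.
\]
Put $d(x)=\dist(x,\R^n\setminus\Omega)$. Near the boundary, $u/d^s$ plays the part that $\nabla u$ plays for local equations \cite{RS,IMS}. We ask how rough $\Omega$ can be if this quotient is to belong to a given space $L^\gamma$.

For local equations the answer is well understood. In an arbitrary Lipschitz domain, gradient estimates for the Laplacian hold up to the exponent $3$, or $4$ in the plane \cite{JK}. Every finite exponent is reached in sufficiently flat Reifenberg domains \cite{BW} and quasiconvex domains \cite{JLW}. The sharp linear relation between the Lipschitz constant and the inverse of the exponent appears in \cite{BBDL}.

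For \eqref{eq} with $\mu=f$, Byun, Kim and Song \cite{BKS} proved that $f\in L^q$ implies $u/d^s\in L^\gamma$, where
\begin{equation}\label{gamma}
\gamma=\frac{nq(p-1)}{n-sq}.
\end{equation}
They assume that $1<q<n/s$, that $q\ge np/(np-n+sp)$, and that $\Omega$ is Reifenberg flat with a small constant $\delta$. Their $\delta$ comes from a compactness argument and is not quantified. Almost $C^s$ regularity in such domains for $p=2$ is due to Prade \cite{Pra}. More recently, Nystr\"om \cite{Nys} proved a boundary Harnack inequality in sufficiently flat domains, and Iannizzotto and Mosconi \cite{IM} treated $L^q$ data in $C^{1,1}$ domains. In Lipschitz domains, Besov estimates are given in \cite{BN,BLN} and H\"older estimates in \cite{BQ}. For $p=2$, Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR} proved a Dahlberg theorem in Lipschitz domains, and Ma and Yang \cite{MY} obtained optimal Sobolev estimates there.

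In this paper we find the optimal order of flatness for the estimate of \cite{BKS}, and the exact range of exponents for which it holds in every Lipschitz domain.

\subsection{Assumptions and main results}

\begin{definition}
We call $\Omega$ \emph{exterior $(\delta,R_0)$-flat} if for all $z\in\partial\Omega$ and $0<r\le R_0$ there is a unit vector $\nu$ with
\[
\Omega\cap B_r(z)\subset\{y:(y-z)\cdot\nu>-\delta r\}.
\]
It is \emph{$(\delta,R_0)$-Reifenberg flat} if, in addition, $\Omega$ contains $B_r(z)\cap\{(y-z)\cdot\nu>\delta r\}$. It is \emph{$(L,R_0)$-Lipschitz} if in each ball $B_{R_0}(z)$, $z\in\partial\Omega$, it coincides with a rotated epigraph of an $L$-Lipschitz function.
\end{definition}

Exterior flatness imposes no interior condition. For example, convex sets have this property for every $\delta>0$. We measure the size of a function by
\[
E(w;x,r)=\left(\int_{\R^n}|w(y)|^{p-1}P_r(x-y)\,dy\right)^{1/(p-1)},\qquad P_r(z)=\frac{r^{sp}}{(r+|z|)^{n+sp}}.
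\]
This is comparable to the $L^{p-1}$ mean of $w$ on $B_r(x)$ plus the usual tail. We write $w\in L^{p-1}_{sp}(\R^n)$ if it is finite. Let $X_0(D)$ be the space of functions in $W^{s,p}(\R^n)$ vanishing a.e.\ outside $D$, and set
\[
\langle\cL u,\phi\rangle=\iint_{\R^{2n}}J(u(x)-u(y))(\phi(x)-\phi(y))K(x-y)\,dx\,dy.
\]

\begin{definition}
Let $B$ be a ball and $f\in L^1(\Omega\cap B)$. A \emph{weak solution} in $B$ with datum $f$ is a function $u\in W^{s,p}_{\rm loc}(B)\cap L^{p-1}_{sp}(\R^n)$ such that $u=0$ a.e.\ in $B\setminus\Omega$ and $\langle\cL u,\phi\rangle=\int f\phi\,dx$ for all bounded $\phi\in X_0(\Omega)$ with compact support in $B$. If $f=0$, we say that $u$ is \emph{$\Omega$-harmonic in $B$}, or just \emph{harmonic} when $B\subset\Omega$.

Let $\mu$ be a finite signed measure on $\Omega\cap B_2$. We call $u$ a \emph{solution} of \eqref{eq} if there are weak solutions $u_i$ in $B_2$, with data $f_i\rightharpoonup\mu$, such that $E(u_i-u;0,2)\to0$ and $\limsup_i\int_{B'}|f_i|\,dx\le|\mu|(\overline{B'})$ for every ball $B'$.
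\end{definition}

The second notion is modelled on the SOLA of \cite{KMS}. Every weak solution is a solution. Our main result is the following.

\begin{theorem}\label{thm.flat}
There is $c_0=c_0(n,s,p)>0$ with the following property. Let $1\le q<n/s$, let $\gamma$ be given by \eqref{gamma}, and let $\Omega$ be exterior $(\delta,R_0)$-flat with
\[
\delta\le c_0/\gamma .
\]
Let $u$ be a solution of \eqref{eq}. If $q>1$ and $\mu=f\in L^q(\Omega\cap B_2)$, then
\begin{equation}\label{strong}
\|u/d^s\|_{L^\gamma(\Omega\cap B_1)}+\|u\|_{W^{s,\gamma}(B_1)}\le c\left(E(u;0,2)+\|f\|_{L^q(\Omega\cap B_2)}^{1/(p-1)}\right).
\end{equation}
If $q=1$ and $\mu$ is a finite measure, then
\begin{equation}\label{weak}
\|u/d^s\|_{L^{\gamma,\infty}(\Omega\cap B_1)}\le c\left(E(u;0,2)+|\mu|(B_2)^{1/(p-1)}\right).
\end{equation}
Here $c=c(n,s,p,q,R_0)$.
\end{theorem}

When $\gamma<1$, the norms are the usual integral expressions, which are then quasi-norms. In Lipschitz domains no smallness is needed up to an explicit exponent.

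\begin{theorem}\label{thm.lip}
Let $\Omega$ be $(L,R_0)$-Lipschitz, with $L$ arbitrary. Then \eqref{strong} and \eqref{weak} hold, with $c$ depending also on $L$, whenever
\[
\gamma\le\gamma_*:=p+\max\left\{\frac1s,\frac p{n-1}\right\}.
\]
\end{theorem}

Both theorems are sharp, even for homogeneous equations.

\begin{theorem}\label{thm.sharp}
\textup{(a)} There is $C_1=C_1(n,s,p)$ such that for every small $\delta>0$ there exist a domain $\Omega$, which is $(\delta,R_0)$-Reifenberg flat for all $R_0$, and an $\Omega$-harmonic function $u$ in $B_2$ with $u/d^s\notin L^\gamma(\Omega\cap B_1)$ for all $\gamma\ge C_1/\delta$.

\textup{(b)} For every $\gamma>\gamma_*$ there exist a Lipschitz domain $\Omega$ and an $\Omega$-harmonic function $u$ in $B_2$ with $u/d^s\notin L^\gamma(\Omega\cap B_1)$.
\end{theorem}

\begin{remark}\,
\begin{itemize}
\item[(i)] Compared with \cite{BKS}, Theorem \ref{thm.flat} quantifies $\delta$ with the optimal order, removes the interior half of the Reifenberg condition, reaches $q=1$, and adds the $W^{s,\gamma}$ bound.
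\item[(ii)] Setting $p=2$ and formally $s=1$ in $\gamma_*$ gives the exponents $3$ and $4$ of \cite{JK}. For $p=2$ our Lipschitz results should be compared with \cite{CFR,MY}, and we claim no priority in that case.
\item[(iii)] We do not determine the best value of $c_0$, and our constants are not uniform as $s\to1$.
\end{itemize}
\end{remark}

Next we state a Calder\'on--Zygmund estimate. Put $\sigma_*=\min\{1,sp/(p-1)\}$ and note that $\sigma_*>s$.

\begin{theorem}\label{thm.cz}
There are $C_0,\delta_0>0$, depending only on $n,s,p$, with the following property. Let $\Omega$ be exterior $(\delta,R_0)$-flat with $0<\delta\le\delta_0$. Let $0<\sigma<\sigma_*$, $p-1\le\gamma<\infty$ and $1<q<\infty$ satisfy
\begin{equation}\label{range}
\sigma+C_0\delta<s+\frac1\gamma\left(1-\frac{C_0}{|\log\delta|}\right)
\end{equation}
and $\sigma-n/\gamma\le(sp-n/q)/(p-1)$. Then every solution of \eqref{eq} with $\mu=f\in L^q$ satisfies
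\[
\|u/d^\sigma\|_{L^\gamma(\Omega\cap B_1)}+\|u\|_{W^{\sigma,\gamma}(B_1)}\le c\left(E(u;0,2)+\|f\|_{L^q(\Omega\cap B_2)}^{1/(p-1)}\right),
\]
where $c=c(n,s,p,q,\sigma,\gamma,\delta,R_0)$.
\end{theorem}

\begin{remark}\,
\begin{itemize}
\item[(i)] The Calder\'on--Zygmund estimate of \cite{BKS} is restricted to $p=2$ and needs strict inequality in the scaling relation. Interior estimates for $p\ne2$ are in \cite{DN,SS}. We do not treat $\sigma\ge1$.
\item[(ii)] Let $\max\{1,n/(sp)\}<q<n/s$ and $\bar\alpha=(sp-n/q)/(p-1)$. If $\delta\le\delta_0$ and $C_0\delta<s-\bar\alpha$, we may take $\gamma$ large and $\sigma=\bar\alpha+n/\gamma$. The Sobolev embedding then gives $u\in C^{\bar\alpha}(\overline{B_1})$. For these $q$, this proves the endpoint H\"older regularity conjectured in \cite[Section 1.2]{IM} for $C^{1,1}$ domains.
\end{itemize}
\end{remark}

The positive results rest on a criterion that makes no geometric assumption. We say that $\Omega$ satisfies $(H_{\sigma,\gamma})$, with constants $A$ and $R_0$, if
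\[
\int_{\Omega\cap B_{r/2}(x)}|v/d^\sigma|^\gamma\,dy\le A\,r^{n-\sigma\gamma}E(v;x,r)^\gamma
\]
whenever $x\in\R^n$, $r\le R_0$ and $v$ is $\Omega$-harmonic in $B_r(x)$. We write $\mathbf I_b\mu(x)=\int_0^1r^{b-n-1}|\mu|(B_r(x))\,dr$.

\begin{theorem}\label{thm.crit}
Let $0<\sigma<\sigma_*$, $p-1\le\gamma<\infty$ and $b=sp-\sigma(p-1)$. Suppose that $\Omega$ satisfies $(H_{\sigma,\gamma})$, and let $u$ be a solution of \eqref{eq}.
\begin{itemize}
\item[(a)] With $c=c(n,s,p,\sigma,\gamma,A,R_0)$,
\[
\|u/d^\sigma\|_{L^\gamma(\Omega\cap B_1)}+\|u\|_{W^{\sigma,\gamma}(B_1)}\le c\left(E(u;0,2)+\|\mathbf I_b\mu\|^{1/(p-1)}_{L^{\gamma/(p-1)}(B_2)}\right).
\]
\item[(b)] $\Omega$ satisfies $(H_{\sigma',\gamma'})$ for all $(\sigma',\gamma')$ close enough to $(\sigma,\gamma)$.
\item[(c)] If $\sigma=s$ and $\gamma=n(p-1)/(n-s)$, then \eqref{weak} holds.
\end{itemize}
\end{theorem}

Condition $(H_{\sigma,\gamma})$ is contained in the rescaled case $\mu=0$ of (a). It is therefore also necessary for (a) to hold uniformly at all points and scales.

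\subsection{Techniques}
Deducing inhomogeneous estimates from homogeneous ones is the idea of Caffarelli and Peral \cite{CP} and of Shen \cite{She}, and it is also the strategy of \cite{BKS}. We implement it without level sets. We compare many consecutive scales at once and use a pigeonhole argument as in Datko's theorem \cite{Dat}, so that no exponent is lost.

In flat domains we replace compactness by a touching argument, which gives the decay $d^{s-C_0\delta}$. Since $K$ is rotation invariant, the supporting half-space may change freely from one dyadic annulus to the next. This is why a one-sided condition suffices.

In Lipschitz domains we use the localized translations of Savar\'e \cite{Sav}, which were adapted to nonlocal problems in \cite{BN,BLN}. From the convexity defect we keep only the interaction with $\R^n\setminus\Omega$. This gives a Rellich-type bound for all $p>1$; see \cite{CFR} for the linear theory. Reversing this argument for a Cantor set of thin exterior spikes shows that $\gamma_*$ is optimal.

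\section{Preliminaries}
\subsection{Notation}
The letter $c\ge1$ denotes a constant that may change from line to line, and $[w]=[w]_{W^{s,p}(\R^n)}$. We often use two elementary facts. The functional $E(\,\cdot\,;x,r)^{\min\{1,p-1\}}$ is subadditive. Moreover, $E(w;x,r)$ and $E(w;x',r')$ are comparable if $r'\approx r$ and $|x-x'|\le cr$.

Let $D\subset B_r(x)$ be open and let $u\in W^{s,p}(B_{r'}(x))\cap L^{p-1}_{sp}(\R^n)$ with $r'>r$. The \emph{replacement} of $u$ in $D$ is the unique $v\in u+X_0(D)$ with $\langle\cL v,\phi\rangle=0$ for all $\phi\in X_0(D)$; see \cite[Proposition 2.12]{BLS}. We use the weak comparison principle freely.

\subsection{Known estimates for homogeneous equations}
Unless stated otherwise, the constants in this subsection depend only on $n,s,p$.

\smallskip\noindent\textbf{(K1)} Let $\Omega$ be any open set and let $v$ be $\Omega$-harmonic in $B_r(x)$. Testing with $\phi\min\{v_\pm/t,1\}$ and letting $t\to0$ shows that $v_\pm$ are weak subsolutions in all of $B_r(x)$. The local bound and the Caccioppoli inequality of \cite{DKP16}, with the exponent lowered to $p-1$ as in \cite[Corollary 2.1]{KMS}, give
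\[
\|v\|_{L^\infty(B_{7r/8}(x))}+r^{s-n/p}[v]_{W^{s,p}(B_{7r/8}(x))}\le cE(v;x,r).
\]
By H\"older's inequality, $|\langle\cL v_+,\xi\rangle|\le cr^{n-sp}E(v;x,r)^{p-1}$ if $\xi$ is supported in $B_{3r/4}(x)$ and $|\xi|+r|\nabla\xi|\le c$.

\smallskip\noindent\textbf{(K2)} If $v$ is harmonic in $B_r(x)$ and $0<\beta<\sigma_*$, then $r^\beta[v]_{C^\beta(B_{r/2}(x))}\le c(\beta)E(v;x,r)$. See \cite[Theorem 1.4]{BLS} and \cite[Theorem 1.2]{GL}.

\smallskip\noindent\textbf{(K3)} Suppose that $|B_\rho(z)\setminus\Omega|\ge\vartheta|B_\rho|$ for all $z\in\partial\Omega$ and $\rho\le r$. If $v$ is $\Omega$-harmonic in $B_r(x)$, then $v$ is continuous there, and $|v|\le c(d/r)^\alpha E(v;x,r)$ in $B_{r/2}(x)$, with $c$ and $\alpha>0$ depending also on $\vartheta$. Replacements of Lipschitz functions in bounded sets with this density property are continuous in $\R^n$. See the boundary estimates of \cite{KKP}.

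\smallskip\noindent\textbf{(K4)} If $V\ge0$ in $\R^n$ and $V$ is harmonic in $B_r(x)$, then
\[
V(y)\ge c^{-1}E(V;x,r)(1-|y-x|/r)^s\qquad\text{for }y\in B_r(x).
\]
Away from $\partial B_r(x)$ this is the Harnack inequality combined with the tail estimate \cite[Theorem 1.1, Lemma 4.2]{DKP14}; see also \cite{Coz}. The Hopf barrier of \cite{DQ} extends it to the whole ball.

\smallskip\noindent\textbf{(K5)} Harmonic functions are viscosity solutions \cite{KKL}. That is, let $v$ be harmonic near $\overline{B_\rho(x)}$, and let $\phi\in C^2(B_\rho(x))$ touch $v$ from above at $x$, with $\nabla\phi(x)\ne0$. If $\phi$ is extended by $v$ outside $B_\rho(x)$, then $(-\Delta_p)^s\phi(x)\le0$. The inequality is reversed for touching from below.

\subsection{Basic properties of exterior flat domains}
\begin{lemma}\label{lem.geo}
Let $\Omega$ be exterior $(\delta,R_0)$-flat with $\delta\le1/4$.
\begin{itemize}
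\item[(a)] If $x\in\Omega$ and $d(x)\le r\le R_0/3$, there is a unit vector $\nu$ such that
\[
d(y)\le\big(d(x)+\nu\cdot(y-x)+3\delta r\big)_+\qquad\text{for }y\in B_r(x).
\]
\item[(b)] If $x\in\R^n$ and $0<t\le r\le R_0$, then $|B_r(x)\cap\{0<d<t\}|\le c(n,\delta)r^n(t/r)^\kappa$, where $\kappa=1-c(n)/|\log\delta|$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $z\in\partial\Omega$ be nearest to $x$ and take $\nu$ from the flatness in $B_{3r}(z)$. Put $h=(y-z)\cdot\nu+3\delta r$. If $h\le0$, then $y\notin\Omega$. Otherwise $y-h\nu\in B_{3r}(z)\setminus\Omega$, so $d(y)\le h$. Finally, $(x-z)\cdot\nu\le d(x)$.

(b) Let $\rho\le R_0/3$ and let $Q$ be the closed convex hull of $\Omega\cap B_{2\rho}(x)$. Each $z\in\partial\Omega\cap B_\rho(x)$ lies in $Q$, and flatness in $B_{3\rho}(z)$ gives $\dist(z,\partial Q)\le3\delta\rho$. The $4\delta\rho$-neighborhood of $\partial Q$ has measure at most $c(n)\delta\rho^n$. Hence $c(n)\delta^{1-n}$ balls of radius $\delta\rho$ cover $\partial\Omega\cap B_\rho(x)$. By iteration, $c(n)^{k+1}\delta^{k(1-n)}$ balls of radius $\delta^kr$ cover $\partial\Omega\cap B_{2r}(x)$. If $\delta^{k+1}r<t\le\delta^kr$, the set in (b) therefore has measure at most $c\,(c(n)\delta)^kr^n$.
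\end{proof}

\section{Regularity in flat domains}
For $t>0$ and $\alpha\in[s/2,s]$, let
\[
G(\tau)=G_{t,\alpha}(\tau)=J\big(t^\alpha-(t+\tau)_+^\alpha\big).
\]
This function is nonincreasing, and $|G(\tau)|\le|\tau|^{\alpha(p-1)}$. We write $\cA_R=B_R\setminus B_{R/2}$.

\begin{lemma}\label{lem.model}
Let $\xi\in\R^n$ with $1/2\le|\xi|\le2$. The following hold with $c=c(n,s,p)$.
\begin{itemize}
\item[(a)] $\pv\int G(\xi\cdot z)K(z)\,dz=\Lambda(\alpha)|\xi|^{sp}t^{\alpha(p-1)-sp}$, where $\Lambda(s)=0$ and $\Lambda(\alpha)\ge(s-\alpha)/c$.
\item[(b)] $\int_{\cA_R}|G(\xi\cdot z+h)-G(\xi\cdot z)|K(z)\,dz\le c|h|(R+|h|)^{\alpha(p-1)}R^{-1-sp}$ for $R>0$ and $h\in\R$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) The principal value exists because $G(\tau)+G(-\tau)=O(|\tau|^p)$ near $0$. The formula follows by rotation and scaling. The identity $\Lambda(s)=0$ says that $(x_n)_+^s$ is harmonic in $\{x_n>0\}$, which is proved in \cite{IMS}. Next,
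\[
\alpha^{1-p}G_{1,\alpha}(\tau)=J\Big(\int_{(1+\tau)_+}^1x^{\alpha-1}\,dx\Big)
\]
is nonincreasing in $\alpha$ for every $\tau$, and it equals $\alpha^{1-p}$ for $\tau<-1$. Thus $\alpha^{1-p}\Lambda(\alpha)\ge(\alpha^{1-p}-s^{1-p})\int_{\{z_n<-1\}}K\,dz$.

(b) The integral is at most $cR^{-1-sp}\int_{-2R}^{2R}|G(\tau+h)-G(\tau)|\,d\tau$. Since $G$ is monotone, the last integral equals $|\int_{2R}^{2R+h}G-\int_{-2R}^{-2R+h}G|$.
\end{proof}

\begin{proposition}\label{prop.flat}
There are $C_0,\delta_0>0$, depending only on $n,s,p$, with the following property. Let $\Omega$ be exterior $(\delta,R_0)$-flat with $0<\delta\le\delta_0$, let $r\le R_0$, and let $v$ be $\Omega$-harmonic in $B_r(x_0)$. Then
\[
|v|\le c(n,s,p,\delta)\,(d/r)^{s-C_0\delta}E(v;x_0,r)\qquad\text{in }B_{r/2}(x_0).
\]
\end{proposition}
\begin{proof}
Put $\alpha=s-C_0\delta$. Once $C_0$ is fixed, we shall take $\delta_0\le1/100$ so small that $\alpha\ge s/2$ and $(s-\alpha)(p-1)\le(1-s)/2$. Below, $c$ depends only on $n,s,p$, and not on $C_0$ or $\delta$.

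By scaling and (K1) we may assume that $B_r(x_0)=B_1$, $R_0\ge1$, $E(v;0,1)\le1$ and $|v|\le1$ in $B_{7/8}$. Let $R_1$ be the least power of $2$ with $R_1\ge\delta^{-1/s}$, and put $\tau_0=\delta/(8R_1)$ and $\ell(x)=3/4-|x|$. For $\eta>0$ define
\[
M=\sup_{\Omega\cap B_{3/4}}(v-\eta)_+(\ell/d)^\alpha .
\]
It suffices to prove $M\le\tau_0^{-\alpha}$, since we may then let $\eta\to0$ and replace $v$ by $-v$. Suppose that $M>\tau_0^{-\alpha}$.

\textbf{Step 1: Rescaling.} By (K3), the supremum is attained at some $x_1\in\Omega\cap B_{3/4}$. Put $\tau=d(x_1)/\ell(x_1)$. Then $1\ge v(x_1)-\eta=M\tau^\alpha\ge\tau^\alpha$, and so $\tau<\tau_0$. Set
\[
w(y)=\frac{v(x_1+d(x_1)y)-\eta}{v(x_1)-\eta},\qquad h=w_+^{1/\alpha}.
\]
From now on $d$ denotes the distance function of the rescaled domain, which is exterior $(\delta,1/\tau)$-flat. Then $d(0)=h(0)=1$, and $w$ is harmonic in $B_1$. Maximality gives $h(y)\le d(y)/(1-\tau|y|)$ for $|y|\le1/(2\tau)$. Hence
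\begin{equation}\label{f1}
h\le(1+\delta)d\quad\text{in }B_{2R_1},\qquad\int_{|y|>R_1/2}w_+^{p-1}K\,dy\le cR_1^{-s}+c\tau^{sp-\alpha(p-1)}\le c\delta .
\end{equation}
For the second bound we used $h\le2(1+|y|)$ when $|y|\le1/(2\tau)$. For larger $|y|$ we used the normalization of $v$ and $v(x_1)-\eta\ge\tau^\alpha$.

\textbf{Step 2: Touching.} By Lemma \ref{lem.geo}(a) there is a unit vector $\nu$ with $d(y)\le1+\nu\cdot y+3\delta$ in $B_1$. Thus $h(y)\le1+\nu\cdot y+6\delta$ in $B_1$. The function $h(y)-\nu\cdot y-100\delta|y|^2$ equals $1$ at the origin and is less than $1$ for $1/4\le|y|\le1/2$. So its maximum over $\overline{B_{1/2}}$ is attained at some $y_1\in B_{1/4}$.

Put $t=h(y_1)$ and $\xi=\nu+200\delta y_1$. Since $t\ge1+\nu\cdot y_1$, we have $3/4\le t\le2$ and $d(y_1)\le t+3\delta$. Moreover $|\xi-\nu|\le50\delta$, and
\begin{equation}\label{f2}
h(y_1+z)\le t+\xi\cdot z+100\delta|z|^2\qquad\text{for }|z|<1/4.
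\end{equation}
For each dyadic $R\in[1/2,R_1]$, apply Lemma \ref{lem.geo}(a) at $y_1$ with radius $4R$. Together with \eqref{f1}, it gives a vector $\xi_R$ with $|\xi_R|=|\xi|$ and
\begin{equation}\label{f3}
h(y_1+z)\le(t+\xi_R\cdot z+c\delta R)_+\qquad\text{for }z\in\cA_R.
\end{equation}
For dyadic $R\le1/4$ put $\xi_R=\xi$.

\textbf{Step 3: Conclusion.} Apply (K5) at $y_1$ to the $\alpha$-th power of the right-hand side of \eqref{f2}. With $G=G_{t,\alpha}$, we obtain from \eqref{f1}--\eqref{f3} that
\[
0\ge\sum_{R\le R_1}\int_{\cA_R}G\big(\xi_R\cdot z+c\delta\min\{R,R^2\}\big)K(z)\,dz-c\delta ,
\]
where $R$ runs over powers of $2$. By rotation invariance we may replace $\xi_R$ by $\xi$ in each integral. Also, $\int_{|z|\ge R_1}|G(\xi\cdot z)|K\,dz\le cR_1^{-s}\le c\delta$. Lemma \ref{lem.model} now gives
\[
0\ge\frac{s-\alpha}c-c\delta\Big(1+\sum_{R\le1}R^{(1-s)/2}+\sum_{R>1}R^{-s}\Big)\ge\Big(\frac{C_0}c-c\Big)\delta .
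\]
This is a contradiction if $C_0=C_0(n,s,p)$ is large.
\end{proof}

\section{Comparison estimates}
Comparison estimates with measure data go back to \cite{KMS}; see \cite{NOS} for small $p$. The following version has a short proof valid for all $p>1$.

\begin{lemma}\label{lem.comp}
Let $v$ be the replacement of $u$ in $D\subset B_r(x_0)$. Suppose that $|\langle\cL u,\phi\rangle|\le M$ for all $\phi\in X_0(D)$ with $|\phi|\le1$. Then for all $\epsilon,\rho>0$, $k\in\R$ and $x\in\R^n$,
\[
E(u-v;x,\rho)\le(r/\rho)^{n/(p-1)}\left[\epsilon E(u-k;x_0,r)+c(n,s,p,\epsilon)(r^{sp-n}M)^{1/(p-1)}\right].
\]
\end{lemma}
\begin{proof}
Take $\phi=\max\{-1,\min\{(u-v)/t,1\}\}$ with $t>0$. The integrand of $\langle\cL u-\cL v,\phi\rangle$ is nonnegative. Keep only the pairs $(x,y)\in B_r(x_0)\times(B_{2r}(x_0)\setminus B_r(x_0))$ and let $t\to0$. With $\ia=u(x)-u(y)$ and $\ib=v(x)-u(y)$, this gives
\[
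\int_{B_r(x_0)}\int_{B_{2r}(x_0)\setminus B_r(x_0)}|J(\ia)-J(\ib)|\,dy\,dx\le cr^{n+sp}M.
\]
By homogeneity and compactness, $|\ia-\ib|^{p-1}\le c(p,\epsilon)|J(\ia)-J(\ib)|+\epsilon|\ia|^{p-1}$. Since $\ia-\ib=u(x)-v(x)$ and $|\ia|\le|u(x)-k|+|u(y)-k|$, we get
\[
r^{-n}\int_{\R^n}|u-v|^{p-1}\,dx\le c\epsilon E(u-k;x_0,r)^{p-1}+c(\epsilon)r^{sp-n}M.
\]
It remains to use $P_\rho\le\rho^{-n}$ and to rename $\epsilon$.
\end{proof}

The next lemma controls $E$ at all scales near the boundary.

\begin{lemma}\label{lem.schur}
Let $0<\sigma<sp/(p-1)$ and $\gamma\ge p-1$, and let $v\in L^{p-1}_{sp}(\R^n)$ vanish in $B_r(x_0)\setminus\Omega$. With $\rho_i=2^{-i}r$ and $c=c(n,s,p,\sigma,\gamma)$,
\[
\sum_{i\ge0}\int_{B_{r/4}(x_0)\cap\{d<\rho_i\}}\left(\frac{E(v;x,\rho_i)}{\rho_i^\sigma}\right)^\gamma dx\le c\int_{\Omega\cap B_{r/2}(x_0)}\left|\frac v{d^\sigma}\right|^\gamma dy+cr^{n-\sigma\gamma}E(v;x_0,r)^\gamma .
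\]
\end{lemma}
\begin{proof}
The part of $v$ outside $B_{r/2}(x_0)$ contributes at most $c2^{-isp/(p-1)}E(v;x_0,r)$ to $E(v;x,\rho_i)$. This produces the last term. For the other part, put $a=\sigma(p-1)\in(0,sp)$ and
\[
k_i(x,y)=\chi_{\{d(x)<\rho_i\}}(d(y)/\rho_i)^aP_{\rho_i}(x-y).
\]
If $d(x)<\rho_i$, then $d(y)\le\rho_i+|x-y|$, so $\int k_i\,dy\le c$. If in addition $d(y)>2\rho_i$, then $|x-y|\ge d(y)/2$. Hence
\[
\sum_i\int k_i(x,y)\,dx\le c\sum_i\min\{(d(y)/\rho_i)^a,(d(y)/\rho_i)^{a-sp}\}\le c.
\]
Now apply Jensen's inequality with exponent $\gamma/(p-1)$ to $\int_{\Omega\cap B_{r/2}(x_0)}k_i(x,y)|v/d^\sigma|^{p-1}\,dy$, integrate in $x$, and sum.
\end{proof}

\begin{lemma}\label{lem.seq}
Let $X_j,Y_j\ge0$, let $A\ge1$, and let $N\ge2A$ be an integer. If $\sum_{i=1}^NX_{j+i}\le AX_j+Y_j$ for all $j\ge0$, then
\[
X_l\le2A\Big(2^{-l/N}X_0+\sum_{j<l}2^{-(l-j)/N}Y_j\Big)\qquad\text{for all }l\ge0.
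\]
\end{lemma}
\begin{proof}
Put $j_0=0$. By the pigeonhole principle, choose $j_{k+1}\in(j_k,j_k+N]$ with $X_{j_{k+1}}\le(X_{j_k}+Y_{j_k})/2$. For $j_k<l\le j_{k+1}$ we get
\[
X_l\le AX_{j_k}+Y_{j_k}\le A\Big(2^{-k}X_0+\sum_{h\le k}2^{h-k}Y_{j_h}\Big).
\]
Since $l-j_h\le(k+1-h)N$, the claim follows.
\end{proof}

\section{Boundary integrability of $u/d^s$ in nonsmooth domains}

\begin{proof}[Proof of Theorem \ref{thm.crit}]
Let $r_j=2^{-j}\min\{R_0,1/8\}$ for $j\ge0$, and define
\begin{gather*}
e_j(x)=\chi_{\{d(x)<r_j\}}r_j^{-\sigma}E(u;x,r_j),\qquad o_j(x)=r_j^{-\sigma}\min_{k\in\R}E(u-k;x,r_j),\\
w_j(x)=\big(r_j^{b-n}|\mu|(\overline{B_{r_j}(x)})\big)^{1/(p-1)},\qquad X_j=\int_{B_{1+r_j}}e_j^\gamma\,dx,\qquad Y_j=\int_{B_{1+r_j}}w_j^\gamma\,dx.
\end{gather*}
We also set $e_{-1}\equiv E(u;0,2)$ and $w_{-1}\equiv0$. We prove \eqref{c1} and \eqref{c3} below for weak solutions. These inequalities involve only the functional $E$ and the masses of balls, so they pass to the limit and hold for all solutions. The equation is not used anywhere else.

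\textbf{Step 1: The boundary case.} We claim that for $N\in\mathbb N$ and $x_0\in B_{1+r_j}$,
\begin{equation}\label{c1}
\sum_{i=1}^Nr_j^{-n}\int_{B_{r_j/4}(x_0)}e_{j+i}^\gamma\,dx\le A_1e_j(x_0)^\gamma+c(N)w_j(x_0)^\gamma ,
\end{equation}
where $A_1$ does not depend on $N$. If $d(x_0)\ge r_j$, the left-hand side vanishes. Otherwise let $v$ be the replacement of $u$ in $\Omega\cap B_{r_j}(x_0)$. By Lemma \ref{lem.comp},
\[
r_{j+i}^{-\sigma}E(u-v;x,r_{j+i})\le2^{i(\sigma+n/(p-1))}\big[\epsilon e_j(x_0)+c(\epsilon)w_j(x_0)\big]\qquad\text{for }i\ge0.
\]
For $\epsilon=\epsilon(N)$ small, the contribution of $u-v$ to \eqref{c1} is thus at most $e_j(x_0)^\gamma+c(N)w_j(x_0)^\gamma$. The choice $i=0$, $\epsilon=1$ gives $r_j^{-\sigma}E(v;x_0,r_j)\le c(e_j+w_j)(x_0)$. By Lemma \ref{lem.schur} and $(H_{\sigma,\gamma})$, the contribution of $v$ is then at most $c(e_j+w_j)(x_0)^\gamma$, with $c$ independent of $N$. This proves \eqref{c1}.

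Integrate \eqref{c1} over $x_0\in B_{1+r_j}$. Since $B_{r_j/4}(x)\subset B_{1+r_j}$ for $x\in B_{1+r_{j+1}}$, Fubini's theorem gives $\sum_{i=1}^NX_{j+i}\le cA_1X_j+c(N)Y_j$. Fix $N\ge2cA_1$. By Lemma \ref{lem.seq},
\begin{equation}\label{c2}
X_l\le c2^{-l/N}E(u;0,2)^\gamma+c\sum_{j<l}2^{-(l-j)/N}Y_j .
\end{equation}

\textbf{Step 2: The interior case.} Let $x\in B_1$ with $d(x)\ge r_j$, and let $v$ be the replacement of $u$ in $B_{r_j}(x)$. Fix $\beta\in(\sigma,\sigma_*)$. Since $\beta(p-1)<sp$, (K1) and (K2) give
\[
E(v-v(x);x,\theta r_j)\le c\theta^\beta E(v-k;x,r_j)\qquad\text{for all }k\in\R,\ \theta\in(0,1).
\]
Taking $\theta=2^{-M}$ and using Lemma \ref{lem.comp}, we get $o_{j+M}\le c(\theta^{\beta-\sigma}+\epsilon\theta^{-\sigma-n/(p-1)})o_j+c(\theta,\epsilon)w_j$ at $x$. Choosing first $M$ and then $\epsilon$, we obtain
\begin{equation}\label{c3}
o_{j+M}(x)\le\tfrac12o_j(x)+cw_j(x).
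\end{equation}

For $x\in\Omega\cap B_1$, let $j(x)$ be the least $j\ge0$ with $r_j\le d(x)$. Then
\begin{equation}\label{c4}
r_{j(x)}^{-\sigma}E(u;x,r_{j(x)})\le ce_{j(x)-1}(x).
\end{equation}
Also, $o_{l+1}\le co_l$ everywhere, and $o_l\le e_l$ on $\{d<r_l\}$. Iterating \eqref{c3} therefore gives
\[
g_l:=o_l+e_{l-1}\le c\sum_{j=-1}^l2^{-(l-j)/M}(e_j+w_j)\qquad\text{in }B_1.
\]
Together with \eqref{c2}, this yields some $\epsilon_0>0$ such that
\begin{equation}\label{c5}
\int_{B_1}g_l^\gamma\,dx\le c2^{-\epsilon_0l}E(u;0,2)^\gamma+c\sum_{j=0}^l2^{-\epsilon_0(l-j)}Y_j\qquad\text{for }l\ge0.
\end{equation}

\textbf{Step 3: Proof of (a).} Let $k_l(x)$ attain the minimum in $o_l(x)$. Then $|k_l-k_{l+1}|\le cr_l^\sigma o_l$, and $k_l\to u$ a.e.\ by the Lebesgue differentiation theorem. Hence
\[
|u-k_j|\le ch_j\quad\text{a.e.\ in }B_1,\qquad\text{where }h_j=\sum_{l\ge j}r_l^\sigma o_l.
\]
Since $|k_j(x)|\le cE(u;x,r_j)$, it follows from \eqref{c4} that
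\begin{equation}\label{c6}
|u(x)|\le c\sum_{l\ge j(x)}r_l^\sigma g_l(x)\le cd(x)^\sigma\sup_lg_l(x)\qquad\text{for a.e. }x\in\Omega\cap B_1.
\end{equation}
If $|x-y|\le r_j$, then $|k_j(x)-k_j(y)|\le cr_j^\sigma(o_j(x)+o_j(y))$, and so $|u(x)-u(y)|\le c(h_j(x)+h_j(y))$. Moreover, $|u|\le c(E(u;0,2)+h_0)$ in $B_1$, and $(r_j^{-\sigma}h_j)^\gamma\le c\sum_{l\ge j}2^{-(l-j)\sigma\gamma/2}o_l^\gamma$. Splitting the Gagliardo integral dyadically and using \eqref{c5} and \eqref{c6}, we obtain
\[
\|u/d^\sigma\|^\gamma_{L^\gamma(\Omega\cap B_1)}+\|u\|^\gamma_{W^{\sigma,\gamma}(B_1)}\le cE(u;0,2)^\gamma+c\sum_l\int_{B_1}g_l^\gamma\,dx\le cE(u;0,2)^\gamma+c\sum_jY_j .
\]
Since $\gamma\ge p-1$, we have $\sum_jw_j^\gamma\le(\sum_jw_j^{p-1})^{\gamma/(p-1)}\le c(\mathbf I_b\mu)^{\gamma/(p-1)}$. This proves (a).

\textbf{Step 4: Proof of (b).} By scaling, it suffices to consider a function $u$ that is $\Omega$-harmonic in $B_2$, with $E(u;0,2)=1$ and $R_0\ge2$. Fix $\eta=\epsilon_0/(2\gamma)$. The first inequality in \eqref{c6} gives $|u|\le cd^{\sigma+\eta}\sup_lr_l^{-\eta}g_l$. So $\|u/d^{\sigma+\eta}\|_{L^\gamma(\Omega\cap B_1)}\le c$ by \eqref{c5}. Also $|u|\le c$ in $B_1$ by (K1). These two bounds imply $(H_{\sigma',\gamma'})$ if $\gamma'\ge\gamma$ and $\sigma'\gamma'\le(\sigma+\eta)\gamma$. By H\"older's inequality, they also imply it if $\gamma'<\gamma$ and $\sigma'\le\sigma+\eta$.

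\textbf{Step 5: Proof of (c).} Normalize so that $E(u;0,2)^{p-1}+|\mu|(B_2)=1$. Choose $\gamma_-<\gamma<\gamma_+$ close to $\gamma$, and define $\sigma_\pm$ by
\[
\sigma_\pm-n/\gamma_\pm=s-n/\gamma=(sp-n)/(p-1).
\]
By (b), the conditions $(H_{\sigma_\pm,\gamma_\pm})$ hold. For these two pairs of exponents, Fubini's theorem gives $Y_j\le c$. Let $g_l$ be the functions defined with $\sigma=s$. Then \eqref{c5} for the two pairs yields
\[
\int_{B_1}g_l^{\gamma_\pm}\,dx\le cr_l^{(\sigma_\pm-s)\gamma_\pm}=cr_l^{n(1-\gamma_\pm/\gamma)}.
\]
By \eqref{c6} and Chebyshev's inequality, for every $\lambda>0$,
\[
|\{x\in\Omega\cap B_1:|u|>c\lambda d^s\}|\le c\lambda^{-\gamma}\sum_l\min_\pm(\lambda r_l^{n/\gamma})^{\gamma-\gamma_\pm}\le c\lambda^{-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm.flat} and \ref{thm.cz}]
We may assume that $C_0$ exceeds the constant $c(n)$ in Lemma \ref{lem.geo}(b), and that $C_0/|\log\delta_0|\le1/2$. Let $v$ be $\Omega$-harmonic in $B_1$, with $E(v;0,1)=1$ and $R_0\ge1$. By Proposition \ref{prop.flat} and (K1), $|v|\le c\min\{d,1\}^{s-C_0\delta}$ in $B_{1/2}$. By Lemma \ref{lem.geo}(b), it follows that $\|v/d^\sigma\|_{L^\gamma(\Omega\cap B_{1/2})}\le c$ whenever $(\sigma-s+C_0\delta)\gamma<\kappa$. After scaling, we see that \eqref{range} implies $(H_{\sigma,\gamma})$.

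Put $m=\gamma/(p-1)$. The scaling relation in Theorem \ref{thm.cz} reads $1/q-1/m\le b/n$. Under this condition and $q>1$, the Hardy--Littlewood--Sobolev and H\"older inequalities give $\|\mathbf I_bf\|_{L^m(B_2)}\le c\|f\|_{L^q}$. Theorem \ref{thm.cz} now follows from Theorem \ref{thm.crit}(a).

For Theorem \ref{thm.flat}, take $c_0=\min\{1/(4C_0),(p-1)\delta_0\}$. We may assume that $\delta=c_0/\gamma$. Then $\delta\le\delta_0$, and \eqref{range} holds with $\sigma=s$. Since \eqref{gamma} is the case of equality in the scaling relation, \eqref{strong} follows. Theorem \ref{thm.crit}(c) gives \eqref{weak}.
\end{proof}

\section{Regularity in Lipschitz domains}
In the next two lemmas, $\Omega=\{x_n>\varphi(x')\}$, where $\varphi$ is $L$-Lipschitz, $\varphi(0)=0$ and $L\ge1$. The function $v$ is $\Omega$-harmonic in $B_1$, and $E(v;0,1)\le1$. Constants depend on $n,s,p,L$.

\begin{lemma}\label{lem.rellich}
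For all $t>0$ we have $\int_{B_{1/8}\cap\{0<d<t\}}|v/d^s|^p\,dx\le ct$.
\end{lemma}
\begin{proof}
By (K1) it suffices to consider small $t$. Take $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/8}$. Put $Tx=x-(1+L)t\eta(x)e_n$ and $w=v\circ T$. The map $T$ is a diffeomorphism sending $\R^n\setminus\Omega$ into itself, so $w-v$ is an admissible test function. Moreover, $w=0$ in $B_{1/8}\cap\{d<t\}$.

Write $\ia=v(x)-v(y)$, $\ib=w(x)-w(y)$ and $H=|\ib|^p-|\ia|^p-pJ(\ia)(\ib-\ia)$. Then $H\ge0$, and the equation gives
\[
\iint_{\R^{2n}}HK(x-y)\,dx\,dy=\iint_{\R^{2n}}(|\ib|^p-|\ia|^p)K(x-y)\,dx\,dy .
\]
We claim that the right-hand side is at most $ct$. Let $S=T^{-1}$, and let $\mathcal J=1+O(t)$ be its Jacobian. By a change of variables and (K1), the pairs in $B_{3/4}\times B_{3/4}$ contribute
\[
\iint_{B_{3/4}\times B_{3/4}}|\ia|^p\big[K(Sx-Sy)\mathcal J(x)\mathcal J(y)-K(x-y)\big]\,dx\,dy\le ct[v]^p_{W^{s,p}(B_{3/4})}\le ct .
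\]
Up to symmetry, the only other pairs that contribute have $x\in B_{1/2}$ and $y\notin B_{3/4}$. For each such $y$, the integral in $x$ equals
\[
\int_{B_{1/2}}(|\ia|^p-|v(y)|^p)\big[K(Sx-y)\mathcal J(x)-K(x-y)\big]\,dx\le ct(1+|v(y)|^{p-1})K(y),
\]
because $|v|\le c$ in $B_{1/2}$. Integrating in $y$ proves the claim.

Now let $x\in B_{1/8}$ with $0<d(x)<t$, and let $y\in B_{2d(x)}(x)\setminus\Omega$. Then $\ib=0$ and $\ia=v(x)$, so $H=(p-1)|v(x)|^p$. The set of these $y$ has measure at least $d(x)^n/c$. Integrating over these pairs only gives the lemma.
\end{proof}

\begin{lemma}\label{lem.point}
There is $\alpha>\alpha_0:=\max\{0,s-(n-1)/p\}$ such that $|v|\le cd^\alpha$ in $B_{1/8}$.
\end{lemma}
\begin{proof}
If $sp\le n-1$, this is (K3). Assume that $sp>n-1$. Let $\mathcal C=\{x_n\le-L|x'|\}$ and $\Omega'=\R^n\setminus\mathcal C$, with distance function $d'$.

\textbf{Step 1: Decay at the vertex of a cone.} Let $V\ge0$ in $\R^n$ be $\Omega'$-harmonic in $B_r$, and put $Z(\rho)=\rho^{n-1-sp}E(V;0,\rho)^p$. We claim that
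\begin{equation}\label{l1}
\sum_{i\ge1}Z(2^{-i}r)\le cZ(r).
\end{equation}
We may assume that $r=1$ and $Z(1)=1$. Let $\rho\le1/8$ be dyadic, let $t\le\rho/4$, and let $x\in\cA_\rho$ with $0<d'(x)<t$. Since $\mathcal C$ is convex, $x$ lies in a ball of radius $\rho$ contained in $\Omega'\cap B_{3\rho}$, at distance $d'(x)$ from its boundary. By (K4), $V(x)\ge c^{-1}E(V;0,\rho)(d'(x)/\rho)^s$. The set of such $x$ has measure at least $t\rho^{n-1}/c$. Lemma \ref{lem.rellich} for $\Omega'$ therefore gives
\[
t\sum_{4t\le\rho\le1/8}Z(\rho)\le ct .
\]
Letting $t\to0$ proves \eqref{l1}. Now apply \eqref{l1} at every dyadic scale. By Lemma \ref{lem.seq}, there is $\epsilon>0$ with $Z(\rho)\le c(\rho/r)^\epsilon Z(r)$. Thus, with $\alpha=\alpha_0+\epsilon/p$,
\begin{equation}\label{l2}
E(V;0,\rho)\le c(\rho/r)^\alpha E(V;0,r)\qquad\text{for }\rho\le r.
\end{equation}

\textbf{Step 2: Conclusion.} Let $x\in\Omega\cap B_{1/8}$ and let $z\in\partial\Omega$ be nearest to $x$. Then $z+\mathcal C$ does not meet $\Omega$. Let $V$ be the replacement of $v_+$ in $D=B_{1/4}(z)\setminus(z+\mathcal C)$. Since $v_+$ is a subsolution, $0\le v_+\le V$.

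Take a cut-off $\xi\ge0$ supported in $B_{1/2}(z)$ with $\xi=1$ on $B_{1/4}(z)$. If $\phi\in X_0(D)$ and $|\phi|\le1$, then $\xi\pm\phi\ge0$. Hence $|\langle\cL v_+,\phi\rangle|\le-\langle\cL v_+,\xi\rangle\le c$ by (K1). Lemma \ref{lem.comp} now gives $E(V;z,1/4)\le c$. By (K1) and \eqref{l2},
\[
v_+(x)\le V(x)\le cE(V;z,2d(x))\le cd(x)^\alpha .
\]
The same argument applies to $-v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lip}]
Note that $\gamma_*=p+1/(s-\alpha_0)$. For $v$ as above and $t\le1$, Lemmas \ref{lem.rellich} and \ref{lem.point} give
\[
\int_{B_{1/8}\cap\{t/2\le d<t\}}|v/d^s|^{\gamma_*}\,dx\le ct^{1-(s-\alpha)(\gamma_*-p)}.
\]
The exponent is positive because $\alpha>\alpha_0$. Summing over dyadic $t$ gives $\|v/d^s\|_{L^{\gamma_*}(\Omega\cap B_{1/8})}\le c$. In a general ball, we cover the points close to $\partial\Omega$ by boundedly many rescaled copies of this situation and use (K1) at the other points. This proves $(H_{s,\gamma_*})$, and hence $(H_{s,\gamma})$ for all $\gamma\le\gamma_*$. We conclude by Theorem \ref{thm.crit} and the Hardy--Littlewood--Sobolev inequality, as before.
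\end{proof}

\section{Sharpness of the exponents}
For each domain $\Omega$ below, $u$ denotes the replacement in $\Omega\cap B_3$ of
\[
g(x)=6\min\{(|x|-2)_+,|x|^s\}.
\]
It is nonnegative and $\Omega$-harmonic in $B_2$, and it is continuous in $\R^n$ by (K3).

\subsection{Flat domains}
We construct a subsolution by multiplying a homogeneous profile by a small power of $|x|$. Perturbations of this kind are also used in \cite{BQ}.

\begin{proof}[Proof of Theorem \ref{thm.sharp}(a)]
Let $\Omega=\{x_n>-\delta|x|\}$. For small $\delta$ this is the epigraph of a $2\delta$-Lipschitz function, so it is $(2\delta,R_0)$-Reifenberg flat for all $R_0$. For $0<\epsilon\le\delta$ put
\[
\phi(y)=|y|^{-\epsilon}(y_n+\delta|y|),\qquad\psi=\phi_+^s .
\]
We claim that $(-\Delta_p)^s\psi<0$ in $\Omega$ if $\epsilon=c_1\delta$, where $c_1=c_1(n,s,p)>0$ is small.

By homogeneity it suffices to consider $x\in\Omega$ with $|x|=1$. Put $t=\phi(x)\in(0,2]$, $\xi=\nabla\phi(x)$ and $\beta=s/(2p)$. Write $\phi(y)=y_n+\delta|y|+\epsilon\Theta(y)$. Uniformly in $\epsilon$, the function $\Theta$ is bounded in $C^2(B_{1/2}(x))$ and satisfies $|\Theta(y)|\le c(1+|y|)^{1+\beta}$. Hence $|\xi-e_n|\le c\delta$, and for $y=x+z$ with $z\in\cA_R$,
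\[
\phi(y)-t\ge\xi\cdot z-h_R+\delta(|y|-y\cdot x),\qquad h_R=c\epsilon\min\{R^2,R^{1+\beta}\}.
\]
The term $|y|-y\cdot x$ is nonnegative. It is at least $1$ on the ball $B_1(10e_n\pm20e_1)$, where the sign is chosen so that $\pm x_1\le0$. On this ball, $\xi\cdot z-h_R\in[7,13]$ if $\delta$ is small. For $G=G_{t,s}$ and $\tau\in[7,13]$ we have $G(\tau+\delta)\le G(\tau)-\delta/c$, uniformly in $t$. Summing over dyadic $R$ and using Lemma \ref{lem.model}, we get
\[
(-\Delta_p)^s\psi(x)\le\sum_R\int_{\cA_R}G(\xi\cdot z-h_R)K(z)\,dz-\frac\delta c\le c\epsilon\Big(\sum_{R\le1}R^{1-s}+\sum_{R>1}R^{-s/2}\Big)-\frac\delta c .
\]
This proves the claim.

We have $\psi\le g=u$ outside $\Omega\cap B_3$. If $\psi-u$ had a positive maximum, then $\psi$ minus a constant would touch $u$ from below in all of $\R^n$, at a point of $\Omega\cap B_3$. Since $\nabla\psi\ne0$ in $\Omega$, this contradicts (K5). Thus $u\ge\psi$. As $d(x)\le|x|$, we obtain $u/d^s\ge|x|^{-s\epsilon}/c$ in the cone $\{x_n>|x|/2\}$. Hence $u/d^s\notin L^\gamma(\Omega\cap B_1)$ for $\gamma\ge n/(sc_1\delta)$. Replacing $\delta$ by $\delta/2$ completes the proof.
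\end{proof}

\subsection{Lipschitz domains}
Let $\gamma>\gamma_*$. We have $\gamma_*=pk_0/(k_0-1)$ with $k_0=\min\{n,sp+1\}$. So we can fix $k\in(1,k_0)$ such that
\[
\beta:=k(1-p/\gamma)-1>0 .
\]
Let $F\subset B_{1/4}\cap\{x_n=0\}$ be a self-similar Cantor set of dimension $n-k\in(0,n-1)$. It carries a measure $\lambda$ with $\lambda(B_r(z))\approx r^{n-k}$ for $z\in F$ and $r\le1$. Let $\theta\le1/16$ be a power of $2$, and put
\[
\Omega=\{x_n>-L\dist(x',F)\},\qquad L=6/\theta .
\]
In this subsection, $c$ does not depend on $\theta$.

\begin{lemma}\label{lem.rev}
For all $z\in F$ and $r\le1/16$,
\[
E(u;z,r)^p\le c\,\theta^{k-1-sp}r^{k-n}\int_{F\cap B_{7r}(z)}E(u;y,\theta r)^p\,d\lambda(y).
\]
\end{lemma}
\begin{proof}
After rescaling $u$, $F$ and $\lambda$, we may assume that $z=0$, $r=1$, $E(u;0,1)=1$, and that $u$ is $\Omega$-harmonic in $B_{10}$. Let $B^*=\overline{B_1(3e_n)}$. For $t\in[0,1]$ put
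\[
\Sigma_t=\{x:\dist(x',F)\le\theta,\ x_n\le t\}.
\]
Let $W_t$ minimize $[w]$ among all $w\in X_0(B_5\setminus\Sigma_t)$ with $w=1$ on $B^*$. Then $0\le W_t\le1$ and $[W_t]\le c$. Moreover, $W_t$ is $(B_5\setminus\Sigma_t)$-harmonic in every ball disjoint from $B^*$.

\textbf{Step 1: Comparison with $u$.} The choice of $L$ gives $B_5\setminus\Sigma_t\subset\Omega+te_n$. Since $\{x_n>0\}\subset\Omega$, (K4) gives $u\ge1/c$ on $B^*-te_n$. By the comparison principle,
\begin{equation}\label{s1}
W_t\le cu(\,\cdot-te_n)\qquad\text{in }\R^n.
\end{equation}

\textbf{Step 2: The total change of energy.} By (K4), $W_0\ge1/c$ in $B_{1/2}(e_n)$, whereas $W_1=0$ on $\Sigma_1$. So $W_0-W_1\ge1/c$ in a neighborhood of $S=(F\cap\overline{B_{1/8}})\times[3/4,7/8]$. The product of $\lambda$ and length on $S$ has total mass comparable to $1$. It gives mass at most $c\rho^{n-k+1}$ to each ball of radius $\rho$, and $n-k+1>n-sp$. Therefore $S$ has $W^{s,p}$-capacity at least $1/c$; see \cite[Chapters 4 and 5]{AH}. Since $W_0-W_1$ vanishes outside $B_5$, we get $[W_0-W_1]\ge1/c$.

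By minimality, $[W_0]\le[(W_0+W_1)/2]$ and $[W_0]\le[W_1]\le c$. The uniform convexity of $L^p$ now gives
\begin{equation}\label{s2}
[W_1]^p-[W_0]^p\ge1/c .
\end{equation}

\textbf{Step 3: The change of energy in one step.} Let $0\le t<t'=t+\theta\le1$. Let $\{y_i\}$ be a maximal $\theta$-separated subset of $F\cap B_6$, and put $z_i=y_i+te_n$. The balls $B_{3\theta}(z_i)$ cover $(\Sigma_{t'}\setminus\Sigma_t)\cap B_5$, and the balls $B_{8\theta}(z_i)$ do not meet $B^*$. Take standard cut-offs $\xi_i\ge0$ supported in $B_{6\theta}(z_i)$ with $\xi_i=1$ on $B_{3\theta}(z_i)$. By (K1) and \eqref{s1},
\[
M_i:=\|W_t\|_{L^\infty(B_{3\theta}(z_i))}\le cE(u;y_i,\theta),\qquad|\langle\cL W_{t'},\xi_i\rangle|\le c\theta^{n-sp}E(u;y_i,\theta)^{p-1}.
\]
The function $\phi=W_t-W_{t'}-\sum_iM_i\xi_i$ vanishes on $B^*$, and it is nonpositive on $\Sigma_{t'}$ and outside $B_5$. For $h>0$, the function $(W_{t'}+h\phi)_+$ is thus a competitor for $W_{t'}$. Hence $[W_{t'}+h\phi]\ge[W_{t'}]$, which gives $\langle\cL W_{t'},\phi\rangle\ge0$. By convexity,
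\[
[W_{t'}]^p-[W_t]^p\le p\langle\cL W_{t'},W_{t'}-W_t\rangle\le-p\sum_iM_i\langle\cL W_{t'},\xi_i\rangle\le c\theta^{n-sp}\sum_iE(u;y_i,\theta)^p .
\]
Sum this over $t=0,\theta,\dots,1-\theta$ and use \eqref{s2}. We obtain
\[
1\le c\theta^{n-1-sp}\sum_iE(u;y_i,\theta)^p\le c\theta^{k-1-sp}\int_{F\cap B_7}E(u;y,\theta)^p\,d\lambda(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}(b)]
Put $I(r)=r^{k-1-sp}\int_FE(u;z,r)^p\,d\lambda(z)$, which is positive. Integrating Lemma \ref{lem.rev} with respect to $\lambda$ gives
\[
I(r)\le c_*I(\theta r)\qquad\text{for }r\le1/16,
\]
with $c_*$ independent of $\theta$. Fix $\theta$ so small that $c_*\theta^\beta<1$.

Suppose that $u/d^s\in L^\gamma(\Omega\cap B_1)$. Since $F\subset\partial\Omega$, Lemma \ref{lem.schur} gives a constant $C$ such that, for all dyadic $r\le1/16$,
\[
\int_FE(u;z,r)^\gamma\,d\lambda(z)\le cr^{-k}\int_{\{\dist(x,F)<r\}}E(u;x,r)^\gamma\,dx\le Cr^{s\gamma-k}.
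\]
By H\"older's inequality, $I(r)\le Cr^\beta$. Therefore
\[
0<I(1/16)\le c_*^jI(\theta^j/16)\le C(c_*\theta^\beta)^j\to0\qquad\text{as }j\to\infty,
\]
which is a contradiction.
\end{proof}

\end{document}
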